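\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\mad}{m_{\mathrm{ad}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sgn}{sgn}
\title[Mode selection for nonlinearly damped NLS]{Large-data asymptotics and selection of Fourier modes for the nonlinearly damped Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the periodic nonlinear Schr\"odinger equation in one dimension, with nonlinearity $|u|^pu$ and damping $|u|^qu$. Shakarov proved that homogeneous solutions are asymptotically stable relative to their amplitude, for weak damping and under a spectral condition. We remove both assumptions and find the asymptotic profile of the perturbation. We then treat data of arbitrary size and shape. For cubic damping and $p\ge2$, every nonzero bounded solution ends up sharing its mass equally among finitely many Fourier modes. For an open and dense set of data a single mode survives, and the sharp asymptotics near a plane wave hold. This generic statement fails for all sufficiently large $q$ and $p\ge q$: we construct open sets of solutions that keep $220$ modes forever and violate the adiabatic decay law.
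\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:nls}
 i\partial_tu-\partial_x^2u+\lambda|u|^pu+i\varepsilon|u|^qu=0,
 \qquad u(0)=u_0\in H^1(\T),
\end{equation}
with $\T=\R/\Z$, $p,q,\varepsilon>0$ and $\lambda\in\R$, describes wave envelopes subject to amplitude-dependent losses \cite{ASP,ACS,RKFM}. The case $q=2$ models two-photon absorption. For $u_0\ne0$ set
\[
 m(t)=\norm{u(t)}_2,\qquad D(t)=\frac{\norm{\partial_xu(t)}_2}{m(t)}.
\]
The identity $\frac d{dt}m^2=-2\varepsilon\norm u_{q+2}^{q+2}$ gives
\begin{equation}\label{eq:upper}
 m(t)\le\mad(t):=\bigl(m(0)^{-q}+q\varepsilon t\bigr)^{-1/q}.
\end{equation}
This adiabatic law is attained by the homogeneous solutions $\mad(t)e^{i(\theta+\Phi(t))}$, where $\Phi(t)=\lambda\int_0^t\mad^p$.

Shakarov \cite[Theorem 1.1]{Sh} proved that $m/\mad\to1$, and that $t^{1/2}D(t)$ has a finite limit which is positive for nonconstant data. His theorem has three hypotheses: $\varepsilon$ is small, the spectral condition
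\begin{equation}\label{eq:gap}
 4\pi^2+\lambda p\,m(0)^p>0
\end{equation}
holds, and $D(0)$ is small. (He uses the relative $H^1$ distance to the circle of constants, which is comparable to $D$ when it is small.) The purpose of this paper is to determine how much of this behavior survives without these hypotheses.

The first two can always be dropped. Let $\mathcal B_0$ be the set of nonzero data whose solution is global and satisfies $D(t)\to0$. We write $e_k(x)=e^{2\pi ikx}$ and $u=\sum_k\widehat u(t,k)e_k$.

\begin{theorem}\label{thm:local}
Let $p,q,\varepsilon,m(0)>0$ and $\lambda\in\R$ be arbitrary. There exist $\delta_*,C>0$ such that, if $\delta:=D(0)\le\delta_*$, the solution is global and
\begin{gather}
 C^{-1}\delta\le\bigl(1+q\varepsilon m(0)^qt\bigr)^{1/2}D(t)\le C\delta,\label{eq:twosided}\\
 0\le m(t)^{-q}-\mad(t)^{-q}\le C\delta^2m(0)^{-q}\log\bigl(1+q\varepsilon m(0)^qt\bigr).\label{eq:masslog}
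\end{gather}
Under \eqref{eq:gap}, $\delta_*$ and $C$ are uniform for $\varepsilon$ in any bounded interval $(0,\varepsilon_1]$.

Moreover, $\mathcal B_0$ is open in $H^1$. For each $u_0\in\mathcal B_0$ there are $\gamma_\infty\in\R$ and $\psi\in H^1$ of mean zero, with $\psi\ne0$ unless $u_0$ is constant, such that as $t\to\infty$
\begin{gather}
 \frac{u(t)}{\widehat u(t,0)}=1+t^{-1/2}e^{i\Theta(t)}\psi+o_{H^1}(t^{-1/2}),
 \qquad \frac{\widehat u(t,0)}{\mad(t)e^{i\Phi(t)}}\longrightarrow e^{i\gamma_\infty},\label{eq:profile}\\
 m(t)^{-q}=q\varepsilon t+\Bigl(\frac{q^2(q+2)}4\,\varepsilon\norm\psi_2^2+o(1)\Bigr)\log t.\label{eq:exactlog}
\end{gather}
Here $\Theta(t)=\int_{t_*}^t\bigl(\partial_x^4-p\lambda\mad(s)^p\partial_x^2\bigr)^{1/2}ds$ for a fixed large $t_*$.
\end{theorem}

In particular $t^{1/2}D(t)\to\norm{\partial_x\psi}_2$. If $u$ is a solution, so is $e_k(x)e^{4\pi^2ik^2t}u(t,x+4\pi kt)$. Theorem~\ref{thm:local} thus describes all solutions starting in the open set
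\[
 \mathcal B=\bigcup_{k\in\Z}e_k\mathcal B_0,
\]
the basin of attraction of the plane waves. Odd data never belong to $\mathcal B$. The best one can hope for without the third hypothesis is therefore that $\mathcal B$ is dense. Our main result proves this for cubic damping and also classifies the exceptional solutions. Let $\mathcal G$ be the set of nonzero data whose solution is global and bounded in $H^1$.

\begin{theorem}\label{thm:cubic}
Let $q=2$, $p\ge2$, $\lambda\in\R$ and $\varepsilon>0$. The set $\mathcal G$ is open, and $\mathcal G=H^1\setminus\{0\}$ if $\lambda\ge0$ or $p<4$. Furthermore:
\begin{enumerate}
\item[(i)] For every $u_0\in\mathcal G$ there is a finite set $K(u_0)\subset\Z$, of cardinality $N\ge1$, such that
\[
 2\varepsilon t\,|\widehat u(t,k)|^2\to\frac1{2N-1}\quad(k\in K(u_0)),\qquad
 t^{1/2}\Bigl\|\sum_{k\notin K(u_0)}\widehat u(t,k)e_k\Bigr\|_{H^1}\to0.
\]
In particular $m(t)/\mad(t)\to\sqrt{N/(2N-1)}$.
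\item[(ii)] Every finite nonempty subset of $\Z$ equals $K(u_0)$ for some $u_0\in\mathcal G$.
\item[(iii)] One has $N=1$ exactly on $\mathcal B$, and $\mathcal B$ is open and dense in $\mathcal G$.
\end{enumerate}
\end{theorem}

For instance, when $p=q=2$ the sharp asymptotics of \cite{Sh} hold, up to a Galilean transformation, on an open dense subset of $H^1$, whatever $\lambda$ and $\varepsilon$. Since the local picture is the same for all powers, one might expect $\mathcal B$ to be dense in $\mathcal G$ for every $q$. This is false.

\begin{theorem}\label{thm:many}
There is $q_0$ with the following property. Let $p\ge q\ge q_0$, $\lambda\in\R$ and $\varepsilon>0$. There exist a set $K$ of $220$ integers and a nonempty open set of data in $H^1$ whose solutions are global and satisfy $\norm{u(t)}_{H^1}=O(t^{-1/q})$ and
\[
 |\widehat u(t,k)|^2\ge\frac{m(t)^2}{221}\quad(k\in K,\ t\ge0),
 \qquad\limsup_{t\to\infty}\frac{m(t)}{\mad(t)}<1.
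\]
\end{theorem}

\begin{remark}
Theorems~\ref{thm:cubic} and~\ref{thm:many} both cover $\lambda=0$, where $p$ plays no role. We do not decide the density of $\mathcal B$ when $q<q_0$, $q\ne2$, or when $p<q$ and $\lambda\ne0$. The number $q_0$ comes from a compactness argument and is not explicit.
\end{remark}

\subsection{Relation to previous work}
The closest result is \cite{Sh}. From it we take the normalized energy of Section~\ref{sec:local} and the idea of comparing that energy with $\varepsilon m^q$. The exponent $1/2$ appeared earlier in the linear analysis of Rapti, Kevrekidis, Frantzeskakis and Malomed \cite{RKFM}. Global existence with nonlinear damping is studied in \cite{ASP,ACS}, and large-data decay in the focusing case on $\R^d$ in \cite{KMS}.

Resonant averaging for weakly nonlinear dissipative equations was developed by Huang, Kuksin and Maiocchi \cite{Hu,HKM} on bounded intervals of the slow time. In our problem the small parameter is the decaying amplitude, and the slow time $\log t$ is unbounded. For $q=2$ the averaged mass fractions solve a replicator equation \cite{HS}. Its finite-dimensional form is familiar in optics as strong mode competition; see for example \cite{SYS}. For general $q$ the averaged damping is the gradient of a Strichartz functional, whose critical points on the line are studied in \cite{WZ}. Our proof of \eqref{eq:profile} follows the scheme used near Hamiltonian plane waves by Faou, Gauckler and Lubich \cite{FGL}: remove the zero mode, diagonalize, and apply a normal form.

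\subsection{Notation and idea of the proof}
We write $\norm\cdot_r$ for the $L^r$ norm, and $A\asymp B$ when $C^{-1}B\le A\le CB$. The free group $S(t)=e^{-it\partial_x^2}$ has period $\tau=1/(2\pi)$. Set
\[
 \mathcal R(f)=\frac1\tau\int_0^\tau S(-t)\bigl(|S(t)f|^qS(t)f\bigr)dt,\qquad
 \mu=\begin{cases}\varepsilon-i\lambda,&p=q,\\ \varepsilon,&p>q.\end{cases}
\]
All three proofs follow the solution from one period to the next. For $p\ge q$ and small $f$, one period maps $f$ approximately to $f-\tau\mu\mathcal R(f)$.

When $q=2$, the largest mass fraction is almost increasing under this map, and its increase controls the total variation of all the fractions. This gives convergence and prevents escape to high frequencies. An invariant cone then shows that ties between modes are exceptional.

For large $q$ we construct a local minimum of the Strichartz functional on an $L^2$ sphere that is not a plane wave. We first find it on a torus of dimension $121$, using the root system $D_{11}$. We then choose integer frequencies that reproduce its resonances and create no harmful new ones.

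Section~\ref{sec:prelim} contains preliminary estimates. Sections~\ref{sec:local}, \ref{sec:cubic} and~\ref{sec:many} prove the three theorems in order. Auxiliary notation is local to each section.

\section{Preliminary estimates}\label{sec:prelim}

Since $H^1\subset L^\infty$, the standard argument \cite{Caz} shows that \eqref{eq:nls} is locally well posed in $H^1$ in both time directions. The solution depends continuously on the data and continues as long as its $H^1$ norm is bounded. Hence the time-$t$ map is a homeomorphism between open subsets of $H^1$, and nonzero or nonconstant data remain so. The energy is
\[
 E(u)=\frac12\norm{\partial_xu}_2^2+\frac\lambda{p+2}\norm u_{p+2}^{p+2}.
\]

\begin{lemma}\label{lem:bounded}
Let $q=2$ and $p\ge2$. If $\norm{u_0}_{H^1}$ is small, then $\norm{u(t)}_{H^1}\le C\norm{u_0}_{H^1}$ for all $t\ge0$. If $\lambda\ge0$ or $p<4$, every solution is global and bounded in $H^1$.
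\end{lemma}
\begin{proof}
With $\rho=|u|^2$ we have
\begin{equation}\label{eq:Edot}
 \dot E=-\varepsilon\int\Bigl(\rho|\partial_xu|^2+\frac12(\partial_x\rho)^2+\lambda\rho^{2+p/2}\Bigr),
 \qquad\frac d{dt}m^2=-2\varepsilon\int\rho^2.
\end{equation}
While $\norm u_\infty\le1$, the quantity $E+\frac12(1+|\lambda|)m^2$ is nonincreasing and comparable to $\norm u_{H^1}^2$. This proves the first claim. The second is immediate for $\lambda\ge0$.

Let $p<4$. The Gagliardo--Nirenberg inequality gives $\int\rho^4\le Cm(0)^4\norm\rho_{H^1}^2$. For every $\eta>0$ we also have $\rho^{2+p/2}\le\eta\rho^4+C_\eta\rho^2$. Thus $\dot E\le C\int\rho^2$, and $E$ is bounded above by \eqref{eq:Edot}. Since $\norm u_{p+2}^{p+2}\le Cm(0)^{2+p/2}\norm u_{H^1}^{p/2}$ and $p/2<2$, the $H^1$ norm is bounded.
\end{proof}

For $q=2$, the relations $k_1+k_2=k_3+k_4$ and $k_1^2+k_2^2=k_3^2+k_4^2$ force $\{k_1,k_2\}=\{k_3,k_4\}$. Therefore
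\begin{equation}\label{eq:Rcubic}
 \mathcal R(f)=\sum_k\bigl(2\norm f_2^2-|\widehat f(k)|^2\bigr)\widehat f(k)e_k.
\end{equation}
The point of the next lemma is that it requires no bound on $D$.

\begin{lemma}\label{lem:period}
Let $q=2$, $p\ge2$ and $B>0$. There are $\sigma\in(0,1]$ and $C>0$ such that the following holds for small $M>0$. If $u$ is a solution on $[0,\tau]$, bounded by $B$ in $H^1$, and $f=u(0)$ satisfies $\norm f_2^2\le2M$, then
\begin{gather*}
 u(\tau)=f-\tau\mu\mathcal R(f)+\mathcal E(f),\qquad
 \norm{\mathcal E(f)}_{H^j}\le CM^{1+\sigma}\norm f_{H^j}\quad(j=0,1),\\
 \norm{u(t)-S(t)f}_{H^1}\le CM\norm f_{H^1}\quad(0\le t\le\tau).
\end{gather*}
For two such solutions, $\|\mathcal E(f)-\mathcal E(\tilde f)\|_2\le CM^{1+\sigma}\|f-\tilde f\|_2$.
\end{lemma}
\begin{proof}
On $[0,\tau]\times\T$ we have
\[
 \norm{S(t)f}_{L^4}\le C\norm f_2,\qquad
 \Bigl\|\int_0^tS(t-s)F(s)\,ds\Bigr\|_{L^4\cap L^\infty_tL^2_x}\le C\norm F_{L^{4/3}}.
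\]
The first bound is Zygmund's \cite{Zy}, and the second follows from it by duality and the Christ--Kiselev lemma \cite{CK}. Also $\norm u_\infty^2\le CBM^{1/2}$. The nonlinearity is therefore $O(|u|^3)$, with differential $O(|u|^2)$.

Duhamel's formula and a continuity argument give $\norm u_{L^4}\le C\norm f_2$. Now let $v$ be $u$, $\partial_xu$ or $u-\tilde u$. The source term in its equation has $L^{4/3}$ norm at most $CM\norm v_{L^4}$, so
\[
 \norm v_{L^4}\le C\norm{v(0)}_2,\qquad
 \norm{v-S(t)v(0)}_{L^4\cap L^\infty_tL^2_x}\le CM\norm{v(0)}_2.
\]
By H\"older's inequality, replacing the solutions by free waves in the cubic terms costs $CM^2\norm{v(0)}_2$. If $p>2$, the term with coefficient $\lambda$ contributes at most $CM^{(p-2)/4}M\norm{v(0)}_2$. We take $\sigma=1$ if $p=2$, and $\sigma=\min\{1,(p-2)/4\}$ otherwise.
\end{proof}

\section{Relative stability for all parameters}\label{sec:local}

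Write $u=a(1+w)$, where $a=\widehat u(t,0)$ and $\int w=0$. Put $\alpha=\lambda m^p$ and $\beta=\varepsilon m^q$. In this section $\norm w$ is the $H^1$ norm. It is comparable to $D$ when either is small. For small $w$ and $r>0$, Taylor's formula gives
\[
 \Gamma_r(w):=\frac{\norm{1+w}_{r+2}^{r+2}}{\norm{1+w}_2^{r+2}}
 =1+\frac{r(r+2)}2\norm{\Re w}_2^2+O(\norm w^3),\qquad\Gamma_r\ge1.
\]
Let $G_r=|1+w|^r(1+w)/\norm{1+w}_2^r$ and $N_r(w)=G_r-(1+w)\int G_r$. Then $N_r$ is smooth near $0$ in $H^1$, has mean zero, and equals $r\Re w+O(\norm w^2)$. Equation \eqref{eq:nls} yields
\begin{gather}
 \partial_tw=-i\partial_x^2w+i\alpha N_p(w)-\beta N_q(w),\label{eq:w}\\
 \frac d{dt}m^{-q}=q\varepsilon\Gamma_q(w),\qquad
 \frac d{dt}\arg a=\alpha+O\bigl((|\alpha|+\beta)\norm w^2\bigr).\label{eq:ma}
\end{gather}
Following \cite{Sh}, consider
\[
 L=\frac{E(u)}{m^2}-\frac\alpha{p+2}
 =\frac{\norm{\partial_xw}_2^2}{2(1+\norm w_2^2)}+\frac\alpha{p+2}\bigl(\Gamma_p(w)-1\bigr).
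\]
For bounded $\alpha$ we have $2L=\norm{\partial_xw}_2^2+p\alpha\norm{\Re w}_2^2+O(\norm w^3)$. So $L\asymp\norm w^2$ if $\alpha$ is small or if \eqref{eq:gap} holds. The undamped equation conserves $L$. Hence only $-\beta N_q$ and $\dot\alpha=O(|\alpha|\beta)$ contribute to its derivative:
\begin{equation}\label{eq:Ldot}
 \dot L=-q\beta\norm{\Re\partial_xw}_2^2+O\bigl(\beta(|\alpha|+\norm w)\norm w^2\bigr).
\end{equation}

\begin{lemma}\label{lem:trap}
There is $\rho=\rho(p,q)>0$ such that, if $|\alpha|+\beta+\norm w<\rho$ at a time $t_0$, the solution is global and
\[
 \norm{w(t)}^2\asymp\norm{w(t_0)}^2\,\beta(t)/\beta(t_0)\qquad(t\ge t_0),
\]
with constants depending only on $p,q$.
\end{lemma}
\begin{proof}
We may assume $w(t_0)\ne0$. A subscript $n$ denotes the value at $t_n=t_0+n\tau$. Let $\eta_n=|\alpha_n|+\beta_n+\norm{w_n}$. If $\eta_n$ is small, \eqref{eq:w} shows that the solution exists up to $t_{n+1}$ and
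\begin{equation}\label{eq:free}
 w(t_n+s)=S(s)w_n+O(\eta_n\norm{w_n}),\qquad0\le s\le\tau.
\end{equation}
For $f$ of mean zero, Parseval's identity gives
\begin{equation}\label{eq:equip}
 \int_0^\tau\norm{\Re S(s)f}_2^2\,ds=\frac\tau2\norm f_2^2.
\end{equation}
Integrating \eqref{eq:Ldot} and \eqref{eq:ma} over one period, we find
\[
 \log\frac{L_{n+1}}{L_n}=-q\tau\beta_n\bigl(1+O(\eta_n)\bigr),\qquad
 \log\frac{\beta_{n+1}}{\beta_n}=-q\tau\beta_n\bigl(1+O(\eta_n)\bigr).
\]
By induction, for small $\rho$, we get $L_n\le L_0(\beta_n/\beta_0)^{1/2}$ and $\eta_n\le C\rho(\beta_n/\beta_0)^\kappa$, where $\kappa=\min\{1/4,p/q\}$. Since $\beta_n^{1+\kappa}\le C(\beta_n^\kappa-\beta_{n+1}^\kappa)$, we have $\sum\beta_n\eta_n\le C\rho$. Hence $L_n/\beta_n\asymp L_0/\beta_0$, and \eqref{eq:free} covers the intermediate times.
\end{proof}

\subsection{Reaching the weakly nonlinear regime}
Let $t_0\ge0$ be the first time at which $|\lambda|\mad^p+\varepsilon\mad^q\le\rho/2$. Gronwall's inequality in \eqref{eq:w}, used in both time directions, gives $\norm{w(t)}\asymp\delta$ on $[0,t_0]$ if $\delta$ is small. By \eqref{eq:upper}, Lemma~\ref{lem:trap} then applies at $t_0$. As $1\le\Gamma_q\le2$, we have $\beta(t)/\beta(0)\asymp(1+q\varepsilon m(0)^qt)^{-1}$. This proves \eqref{eq:twosided}, and integration of \eqref{eq:ma} gives \eqref{eq:masslog}.

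Suppose that \eqref{eq:gap} holds and $\varepsilon\le\varepsilon_1$. Then $\varepsilon t_0\le C$, and \eqref{eq:Ldot} gives $|\dot L|\le C\varepsilon L$ as long as $w$ is small. So the comparison $\norm w\asymp\delta$ on $[0,t_0]$ is uniform in $\varepsilon$.

A datum belongs to $\mathcal B_0$ exactly when its solution satisfies the hypothesis of Lemma~\ref{lem:trap} at some time. Thus $\mathcal B_0$ is open.

\subsection{The asymptotic profile}
Let $u_0\in\mathcal B_0$. By Lemma~\ref{lem:trap} and \eqref{eq:ma}, $\norm w=O(t^{-1/2})$ and $m^{-q}=q\varepsilon t+O(\log t)$. Put $\tilde\alpha=\lambda\mad^p$. The functions $\alpha-\tilde\alpha$, $\dot{\tilde\alpha}$, $\tilde\alpha/t$ and $q\beta-1/t$ are integrable at infinity. The second limit in \eqref{eq:profile} follows from this and \eqref{eq:ma}.

On functions of mean zero let $A=-\partial_x^2$ and $\Omega=\dot\Theta=(A^2+p\tilde\alpha A)^{1/2}$. Define
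\[
 Z=t^{1/2}\bigl(A^{-1}\Omega\,\Re w+i\Im w\bigr)=t^{1/2}w+O(|\tilde\alpha|).
\]
Expanding \eqref{eq:w} to second order gives
\[
 \partial_tZ=i\Omega Z-\frac1{2t}\overline Z+\tilde\alpha t^{-1/2}B(Z,Z)+R,\qquad\int^\infty\norm R\,dt<\infty.
\]
The $k$th Fourier coefficient of $B$ is a sum of terms $b\,Z_j^\epsilon Z_l^{\epsilon'}$ with $k=\epsilon j+\epsilon'l$ and $jkl\ne0$. Here $Z_j^+=\widehat Z(j)$, $Z_j^-$ is its conjugate, and the coefficients satisfy $b=O(1)$ and $\dot b=O(|\dot{\tilde\alpha}|)$ uniformly.

Set $F=e^{-i\Theta}Z$. In the equation for $F$, the linear and quadratic terms oscillate with frequencies $2\Omega_k$ and $\Omega_k-\epsilon\Omega_j-\epsilon'\Omega_l$. Uniformly in $k$, we have $\Omega_k=4\pi^2k^2+O(|\tilde\alpha|)$ and $\dot\Omega_k=O(|\dot{\tilde\alpha}|)$. The integer $k^2-\epsilon j^2-\epsilon'l^2$ is one of $2jl$, $-2kl$, $-2kj$, $k^2+j^2+l^2$, so it is nonzero. All the frequencies are therefore bounded away from zero for large $t$.

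We integrate by parts once in time, using that bilinear Fourier multipliers with bounded symbols act on $H^1$. The boundary terms tend to zero. Since $\norm{\partial_tF}\le C(t^{-1}+|\tilde\alpha|t^{-1/2}+\norm R)$, the new integrands are $O(t^{-3/2}+\tilde\alpha^2/t+\norm R)$, which is integrable. So $F$ has a limit $\psi$ in $H^1$, and \eqref{eq:profile} is proved. The lower bound in Lemma~\ref{lem:trap} gives $\psi\ne0$ for nonconstant data.

Finally, \eqref{eq:free} and \eqref{eq:equip} give $\int_t^{t+\tau}\norm{\Re w}_2^2=\frac\tau{2t}(\norm\psi_2^2+o(1))$. Inserting this in \eqref{eq:ma} proves \eqref{eq:exactlog} and completes the proof of Theorem~\ref{thm:local}.

\section{Cubic damping: proof of Theorem \ref{thm:cubic}}\label{sec:cubic}

Let $u_0\in\mathcal G$. At time $n\tau$ put
\[
 c_k=\widehat u(n\tau,k),\quad I_k=|c_k|^2,\quad M=\sum_kI_k,\quad h=2\varepsilon\tau M,
\]
\[
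 P_k=I_k/M,\qquad P_*=\max_kP_k,\qquad\Sigma=\sum_kP_k^2\le P_*.
\]
A prime denotes the value at the next step. By \eqref{eq:upper}, Lemma~\ref{lem:period} applies for large $n$. Together with \eqref{eq:Rcubic} it gives
\begin{equation}\label{eq:cI}
 c_k'=c_k\bigl(1-\tau\mu(2M-I_k)\bigr)+\widehat{\mathcal E}(k),\qquad
 I_k'=I_k\bigl(1-h(2-P_k)\bigr)+r_k,
\end{equation}
with $\sum|r_k|\le CM^{2+\sigma}$. Consequently
\begin{equation}\label{eq:MP}
 \frac{M'}M=1-h(2-\Sigma)+O(hM^\sigma),\qquad
 P_k'=P_k+hP_k(P_k-\Sigma)+O_{\ell^1}(hM^\sigma).
\end{equation}
The first relation implies
\begin{equation}\label{eq:sums}
 \frac1{M'}-\frac1M=2\varepsilon\tau\bigl(2-\Sigma+O(M^\sigma)\bigr),\qquad
 \sum_nh_n=\infty,\qquad\sum_{j\ge n}h_jM_j^\sigma\le CM_n^\sigma.
\end{equation}
For the last bound we used $hM^\sigma\le C(M^\sigma-M'^\sigma)$.

\subsection{Convergence of the mass fractions}
For small $h$ the map $s\mapsto s+hs(s-\Sigma)$ is increasing on $[0,1]$. Moreover $|P_k-\Sigma|\le(P_*-P_k)+(P_*-\Sigma)$. Thus \eqref{eq:MP} gives
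\begin{equation}\label{eq:key}
 P_*'=P_*+hP_*(P_*-\Sigma)+O(hM^\sigma),\qquad
 \norm{P'-P}_{\ell^1}\le2h(P_*-\Sigma)+ChM^\sigma.
\end{equation}
So $P_*$ is increasing up to summable errors, and it converges.

We claim that $\sum h(P_*-\Sigma)<\infty$. If $\lim P_*>0$, this follows from the first relation in \eqref{eq:key}. If $\lim P_*=0$, that relation and \eqref{eq:sums} give $P_*(n)\le CM_n^\sigma$, and the sum is again finite.

By the second relation, $P$ converges in $\ell^1$ to a probability vector $P^\infty$. Since $\sum h=\infty$, this vector satisfies $P_*=\Sigma$. It is therefore uniform on a finite set $K=K(u_0)$. With $N=|K|$, \eqref{eq:sums} gives $1/M\sim2\varepsilon(2-1/N)n\tau$.

Let $g=M^{-1/2}\|\sum_{k\notin K}c_ke_k\|_{H^1}$. Uniformly for $k\notin K$, the multiplier of $c_k$ in \eqref{eq:cI} has modulus $1-h+o(h)$. On the other hand $\sqrt{M'/M}=1-h+h/(2N)+o(h)$. The $H^1$ bound on $\mathcal E$ then yields, for large $n$,
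\[
 g'\le\Bigl(1-\frac h{4N}\Bigr)g+C_KhM^\sigma.
\]
Hence $g\to0$. Lemma~\ref{lem:period} covers the times between multiples of $\tau$, and (i) follows. In particular $\norm{u(t)}_{H^1}\to0$, so Lemma~\ref{lem:bounded} gives the assertions on $\mathcal G$. Part (i) also shows that $N=1$ exactly on $\mathcal B$.

\subsection{The surviving modes}
By \eqref{eq:MP} and \eqref{eq:key},
\[
 P_*'-P_k'=(P_*-P_k)\bigl(1+h(P_*+P_k-\Sigma)\bigr)+O(hM^\sigma)\ge P_*-P_k-ChM^\sigma.
\]
Once the solution is small in $H^1$, Lemma~\ref{lem:bounded} makes the constants in \eqref{eq:MP}--\eqref{eq:key} independent of the solution. At any such step,
\begin{equation}\label{eq:exclude}
 P_*-P_k>C_0M^\sigma\quad\Longrightarrow\quad k\notin K(u_0).
\end{equation}
Fix a late step at which $\norm{P-P^\infty}_{\ell^1}<1/(4N)$ and $C_0M^\sigma<1/(2N)$. Continuous dependence and \eqref{eq:exclude} show that
\begin{equation}\label{eq:usc}
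 K(\tilde u_0)\subset K(u_0)\quad\text{for all $\tilde u_0$ near $u_0$.}
\end{equation}

To prove (ii), let $K\subset\Z$ be finite and nonempty. Consider the data $u_0^s=\delta\sum_{k\in K}\sqrt{s_k}\,e_k$, where $s$ ranges over the probability simplex and $\delta$ is small. By \eqref{eq:exclude} at $n=0$, the nonempty set $K(u_0^s)$ lies in the support of $s$. By \eqref{eq:usc}, the sets $C_k=\{s:k\in K(u_0^s)\}$ are closed. So each face of the simplex is covered by the closed sets indexed by its vertices. The Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} states that such sets have a common point $s$. For this point $K(u_0^s)=K$.

\subsection{Ties are exceptional}
Suppose that a nonempty open subset of $\mathcal G$ misses $\mathcal B$. Choose $u_0$ in it with $N\ge2$ minimal. By \eqref{eq:usc}, all nearby data have the same set $K$.

Let $\eta>0$ be small. Choose $n_0$ such that, for $n\ge n_0$, the solution is small in $H^1$ and $M^\sigma+\norm{P-P^\infty}_{\ell^1}\le\eta^2$. Fix $k_0\in K$ and let $\tilde u$ be the solution with
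\[
 \tilde u(n_0\tau)=u(n_0\tau)+\theta c_{k_0}e_{k_0},\qquad\theta>0.
\]
Since the flow map is a homeomorphism between open sets, for small $\theta$ this solution comes from a datum near $u_0$. Hence $\tilde P\to P^\infty$. We have $\tilde P_*\ge1/N-C\eta^2$ for $n\ge n_0$, and $\tilde P_*\to1/N$. Summing both relations in \eqref{eq:key} therefore gives
\begin{equation}\label{eq:close}
 \|\tilde P-P^\infty\|_{\ell^1}\le C\eta^2\qquad(n\ge n_0).
\end{equation}

Define
\[
 x_k=\frac{\tilde I_k-I_k}M,\quad z=\sum_kx_k=\frac{\tilde M}M-1,\quad
 X=\max_{j,k\in K}(x_j-x_k),\quad Y=\frac{\norm{\tilde c-c}_{\ell^2}}{\sqrt M}.
\]
We claim that, for a suitable $A\ge\sqrt N$ and small $\eta$,
\begin{equation}\label{eq:cone}
 |z|\le X,\qquad Y\le AX\qquad(n\ge n_0).
\end{equation}
At $n_0$ this holds, because $z=X=(2\theta+\theta^2)P_{k_0}>0$ and $Y=\theta\sqrt{P_{k_0}}$.

Assume \eqref{eq:cone} at some step. Since $x_k=(1+z)\tilde P_k-P_k$, \eqref{eq:close} gives $X\le C\eta^2(1+X)$, and so
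\begin{equation}\label{eq:Xsmall}
 |z|\le X\le C\eta^2.
\end{equation}
By Cauchy--Schwarz, $\sum_k|x_k|\le CY$ and $\sum_{k\notin K}|x_k|\le C\eta Y$. Subtract the equations \eqref{eq:cI} for the two solutions and use the Lipschitz bound of Lemma~\ref{lem:period}. We obtain
\begin{align*}
 \frac{M'}Mx_k'&=x_k-h\Bigl(2x_k+2z\frac{\tilde I_k}M-x_k\frac{\tilde I_k+I_k}M\Bigr)+O_{\ell^1}(h\eta Y),\\
 \tilde c_k'-c_k'&=(\tilde c_k-c_k)\bigl(1-\tau\mu(2M-I_k)\bigr)-\tau\mu M(2z-x_k)\tilde c_k+O_{\ell^2}(h\eta\sqrt M\,Y).
\end{align*}
Here $M'/M=1-h(2-1/N)+O(h\eta)$. The first line gives
\[
 x_k'=x_k+\frac hN(x_k-2z)+O(h\eta Y)\quad(k\in K),\qquad
 z'=z-h\Bigl(2-\frac1N\Bigr)z+O(h\eta Y).
\]
In the second line, the multiplier of $\tilde c_k-c_k$ has modulus at most $(1+Ch\eta)\sqrt{M'/M}$, and $\sup_k|x_k|\le X+|z|+C\eta Y$. Altogether,
\begin{gather*}
 X'\ge(1+h/N)X-Ch\eta Y,\qquad|z'|\le|z|+Ch\eta Y,\\
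 Y'\le Y+C_1h(X+|z|)+Ch\eta Y,
\end{gather*}
with constants independent of $A$ and $\eta$. Take $A\ge8NC_1$ and then $\eta$ small. We get $X'\ge(1+\frac h{2N})X$, while $|z'|$ and $Y'/A$ are at most $(1+\frac h{2N})X$. So \eqref{eq:cone} propagates, and $X\to\infty$ because $\sum h=\infty$. This contradicts \eqref{eq:Xsmall} and proves (iii).

\section{Stable states with many modes: proof of Theorem \ref{thm:many}}\label{sec:many}

\subsection{A finite-dimensional model}
Let $R=\{\pm\mathsf e_i\pm\mathsf e_j:i<j\}\subset\Z^{11}$, where $(\mathsf e_i)$ is the standard basis. Let $R_+$ consist of the $110$ roots $\mathsf e_i\pm\mathsf e_j$, $i<j$. Sums over $a$ run over $R_+$ unless stated otherwise.

Let $H$ be the torus with coordinates $z_a$ ($a\in R_+$, $|z_a|=1$) and $y\in(\R/2\pi\Z)^{11}$. It carries its normalized Haar measure. Set
\[
 s_a=\sin(a\cdot y),\quad t_a=\cos(a\cdot y),\quad V=\sum_az_as_a,\quad
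 \mathcal N=\max_H|V|=\max_y\sum_a|s_a|.
\]
Let $G$ be the group generated by the permutations, sign changes and shifts by $\pi$ of the coordinates $y_i$. It permutes the functions $|s_a|$ transitively.

\begin{lemma}\label{lem:max}
We have $\mathcal N<55\sqrt2$. At a maximum point of $\sum|s_a|$ no $s_a$ vanishes, and its $G$-orbit contains a point with $0=y_1<y_2<\dots<y_{11}\le\pi/2$. If $\alpha_a,\beta_a\in\R$ and
\begin{equation}\label{eq:vanish}
 \sum_a\sgn(s_a)(\alpha_as_a+\beta_at_a)=0
\end{equation}
on this orbit, then $\alpha_a=0$ and $\beta_a=a\cdot\theta$ for some $\theta\in\R^{11}$.
\end{lemma}
\begin{proof}
The first claim is a form of the classical bound for sums of distances on a circle; compare \cite{FT}. Sum the identity $|\sin t|=\frac2\pi-\frac4\pi\sum_{k\ge1}\frac{\cos2kt}{4k^2-1}$ over all differences of the $22$ numbers $\pm y_i$. Each cosine sum is nonnegative, so $4\sum|s_a|\le\frac2\pi22^2$. Hence $\mathcal N\le242/\pi<77.1<55\sqrt2$.

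If $s_a(y)=0$, the second difference of $\sum|s_{a'}|$ at $y$ with step $ta$ is at least $c|t|-Ct^2$, so $y$ is not a maximum point. A maximum point is therefore equivalent to one with $0\le y_1<\dots<y_{11}\le\pi/2$. Put $f_\pm(s,t)=|\sin(s+t)|\pm|\sin(s-t)|$. For $i<j$,
\[
 f_+(y_i,y_j)=2\cos y_i\sin y_j,\qquad f_-(y_i,y_j)=2\sin y_i\cos y_j.
\]
Since $\sum|s_a|=\sum_{i<j}f_+(y_i,y_j)$, maximality forces $y_1=0$.

Write $\alpha_{\mathsf e_i\pm\mathsf e_j}=A_{ij}\pm B_{ij}$ and $\beta_{\mathsf e_i\pm\mathsf e_j}=D_{ij}\pm D_{ji}$, and set $A_{ji}=A_{ij}$. Separate the terms of \eqref{eq:vanish} by their parity under sign changes. For every permutation $\varpi$ this gives
\[
 B_{ij}f_-(y_{\varpi i},y_{\varpi j})=0,\qquad
 \sum_{j:j\ne i}D_{ij}\,\partial_1f_+(y_{\varpi i},y_{\varpi j})=0,\qquad
 \sum_{i<j}A_{ij}f_+(y_{\varpi i},y_{\varpi j})=0.
\]
As $f_-(y_2,y_3)\ne0$, we get $B=0$. In the second identity take $\varpi(i,j,k)=(2,1,3)$, and subtract the identity with $\varpi j$ and $\varpi k$ exchanged. Since $\partial_1f_+(y_2,y_1)>0>\partial_1f_+(y_2,y_3)$, we get $D_{ij}=D_{ik}=:\theta_i$.

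In the third identity take $\varpi(i,j,k,l)=(1,2,3,4)$ and antisymmetrize in $(i,j)$ and in $(k,l)$:
\[
 (A_{ik}-A_{il}-A_{jk}+A_{jl})(\cos y_1-\cos y_2)(\sin y_3-\sin y_4)=0.
\]
Hence $v_i=\frac12(A_{ij}+A_{ik}-A_{jk})$ does not depend on $j,k$, and $A_{ij}=v_i+v_j$. The identity becomes $\sum_iv_ir_{\varpi i}=0$, where $r_i=\sum_{j\ne i}f_+(y_i,y_j)>0$. Now $r_1-r_2=2(1-\cos y_2)\sum_{j\ge3}\sin y_j>0$. So the $v_i$ are all equal, and then zero.
\end{proof}

The characters of $H$ are $\chi_\xi=z^\nu e^{ib\cdot y}$, with $\xi=(\nu,b)\in\widehat H=\Z^{R_+}\times\Z^{11}$. Put $\deg\xi=\sum\nu_a$. For $a\in R_+$ define $\xi_{\pm a}$ by $\chi_{\xi_{\pm a}}=z_ae^{\pm ia\cdot y}$. Let $\mathcal V$ be the complex span of these $220$ characters. Call $\xi\in\widehat H$ \emph{special} if
\[
 \xi=\theta(\xi_a-\xi_{a'}),\qquad a,a'\in R,\quad a\ne a',\quad\theta>0.
\]
In that case $2\theta\in\Z$ and $b\ne0$.

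Let $Z=\int|V|^q$, and let $\E$ denote integration against the probability density $|V|^q/Z$. Put $\omega=V/|V|$ and
\[
 \Lambda_0=\frac{\E|V|^2}{55}<110,\qquad\Lambda=Z\Lambda_0=\frac{\norm V_{q+2}^{q+2}}{\norm V_2^2},\qquad
 Q(g)=\E\bigl[|g|^2+q(\Re\bar\omega g)^2\bigr]-\Lambda_0\norm g_2^2.
\]

\begin{lemma}\label{lem:hess}
For all sufficiently large $q$:
\begin{enumerate}
\item[(a)] the orthogonal projection of $|V|^qV$ on $\mathcal V$ is $\Lambda V$;
\item[(b)] $Q\ge0$ on $\mathcal V$, with equality exactly on the tangent space at $V$ to the set of translates of $V$;
\item[(c)] $(1+q/2)(1-|\E\chi_\xi|)\ge111$ for every special $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\Psi(s)=\frac1{q+2}\int|\sum s_az_a|^{q+2}dz$ on $\R^{R_+}$ is convex, symmetric and even in each variable. Moreover $\partial_a\Psi=\int|V|^qV\bar z_a\,dz$. The symmetry $y\mapsto-y$ gives $\int t_a\partial_a\Psi\,dy=0$. By transitivity, $\int s_a\partial_a\Psi\,dy$ does not depend on $a$. So the projection in (a) is a multiple of $V$, and pairing with $V$ identifies the factor.

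Consider any weak limit of the measures $|V|^q/Z$ as $q\to\infty$. It is supported where $y$ is a maximum point and $z_a=\omega\sgn s_a$ for all $a$. Its $y$-marginal is $G$-invariant, so the support of this marginal contains a full orbit.

\emph{Proof of (b).} By (a), all translates of $V$ are critical points of $\frac1{q+2}\norm g_{q+2}^{q+2}-\frac\Lambda2\norm g_2^2$ on $\mathcal V$. The Hessian at $V$ is $ZQ$. Hence the tangent vectors $iz_as_a$ and $\partial_{y_j}V$ lie in its null space. Expand $g$ in the basis $z_as_a,z_at_a$. The map $g\mapsto\overline{g(\bar z,y)}$ preserves $Q$ and conjugates the coefficients, so their real and imaginary parts decouple. Two cases remain.

First let $g=\sum z_a(\alpha_as_a+\beta_at_a)$ have real coefficients and unit norm, and be orthogonal to all $\partial_{y_j}V$. On the support of a limit measure, $\Re\bar\omega g$ is the left side of \eqref{eq:vanish}. Lemma~\ref{lem:max} and compactness give $\E(\Re\bar\omega g)^2\ge c>0$, uniformly in such $g$ and in large $q$. Thus $Q(g)\ge cq-110>0$.

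Next let $g=i\sum\gamma_az_at_a$ with $\gamma_a$ real. By rotation invariance in each $z_a$,
\[
 \frac1{q+2}\int|V+\eta g|^{q+2}dz=\Psi\Bigl(\bigl(\sqrt{s_a^2+\eta^2\gamma_a^2t_a^2}\bigr)_a\Bigr).
\]
Differentiate twice at $\eta=0$ and integrate in $y$. Since $s_a\partial_a\Psi\ge0$ by convexity, we get
\[
 Q(g)=\Bigl(\kappa-\frac{\Lambda_0}2\Bigr)\sum\gamma_a^2,\qquad
 \kappa=\frac1Z\int\Bigl(\frac1{|s_a|}-|s_a|\Bigr)|\partial_a\Psi|\,dy,
\]
and $\kappa$ does not depend on $a$. Use $1/s-s\ge2\sqrt2-3s$ for $s>0$, and sum over $a$:
\[
 110\Bigl(\kappa-\frac{\Lambda_0}2\Bigr)\ge
 \E\Bigl[2\sqrt2\,\Re\Bigl(\overline V\sum_az_a\sgn s_a\Bigr)-4|V|^2\Bigr]
 \xrightarrow[q\to\infty]{}4\mathcal N(55\sqrt2-\mathcal N)>0.
\]

\emph{Proof of (c).} Only finitely many special $\xi$ have $\max_i|b_i|<10$. For each of them we claim that $\limsup_q|\E\chi_\xi|<1$. Otherwise $\chi_\xi$ is constant on the support of a limit measure. There $\chi_\xi^2=e^{2ib\cdot y}$, because $\deg\xi=0$. So $e^{2ib\cdot y}$ is constant on a $G$-orbit of maximum points. Permutations and sign changes then give $4b_iy_j\in2\pi\Z$ for all $i,j$. If $b_i\ne0$, the interval $[0,\pi/2]$ contains eleven multiples of $\pi/(2|b_i|)$. This forces $|b_i|\ge10$, a contradiction.

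Now suppose $|b_i|\ge10$, and write $\partial=\partial_{y_i}$ and $I=\E(\partial\log|V|^q)^2$. From $\int\partial^2|V|^q=0$ and $|\partial V|\ge|\partial|V||$ we obtain
\[
 \frac{q-1}{q^2}I\le-\E\,\Re\frac{\partial^2V}V=\sum_aa_i^2\,\E\,\Re\frac{z_as_a}V=\frac{20}{110}.
\]
Let $\varrho=|\E\chi_\xi|$, and let $e^{i\vartheta}$ be a constant multiple of $\chi_\xi$ with $\E\cos\vartheta=\varrho$. Integration by parts gives $b_i\varrho=-\E[\sin\vartheta\,\partial\log|V|^q]$. Hence $b_i^2\varrho^2\le(1-\varrho^2)I$, and
\[
 \Bigl(1+\frac q2\Bigr)(1-\varrho)\ge\frac q4(1-\varrho^2)\ge\frac{25q}{I+100}\ge\frac{275}2-o(1),
\]
uniformly in $\xi$.
\end{proof}

\subsection{Choice of the frequencies}
Write $\gamma(k)=(k,k^2)$.

\begin{lemma}\label{lem:freq}
Let $\Xi\subset\widehat H$ be finite. There are distinct integers $k_a$, $a\in R$, and a homomorphism $J=(J_1,J_2):\widehat H\to\Z^2$ with $J\xi_a=\gamma(k_a)$, such that for $\xi\in\Xi\setminus\{0\}$ and $k,l\in\Z$:
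\begin{enumerate}
\item[(a)] if $\deg\xi=1$ and $J\xi=\gamma(k)$, then $\xi=\xi_a$ for some $a\in R$;
\item[(b)] if $\deg\xi=2$ and $J\xi=\gamma(k)+\gamma(l)$, then $\xi=\xi_a+\xi_{a'}$ for some $a,a'\in R$;
\item[(c)] if $\deg\xi=0$ and $J\xi=\gamma(k)-\gamma(l)$, then $\xi=\theta(\xi_a-\xi_{a'})$ is special and
\begin{equation}\label{eq:kl}
 k=\tfrac{1+\theta}2k_a+\tfrac{1-\theta}2k_{a'},\qquad k+l=k_a+k_{a'}.
\end{equation}
If moreover $\theta\ne1$, then $k,l\notin K:=\{k_a:a\in R\}$, and $k$ determines $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X,Y$ be vectors of eleven indeterminates. Put $x_a=a\cdot X$, $w_a=a\cdot Y/x_a$, $\Delta=\prod_{R_+}x_a$ and $\mathcal A=\Q[X,Y,1/\Delta]$. For $\xi=(\nu,b)$ define
\[
 j_1=\sum\nu_aw_a+b\cdot X,\qquad j_2=\sum\nu_a(w_a^2+x_a^2)+2b\cdot Y,\qquad J\xi=(\Delta j_1,\Delta^2j_2).
\]
Then $J\xi\in\Z[X,Y]^2$, and $J\xi_a=\gamma(k_a)$ with $k_a=\Delta(w_a+x_a)$ for all $a\in R$.

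\emph{Step 1: the statement for indeterminates.} We prove that $\xi$ has the form asserted in (a), (b), (c) under the respective hypotheses
\begin{equation}\label{eq:formal}
 j_2=j_1^2;\qquad 2j_2-j_1^2\text{ is a square in }\mathcal A;\qquad j_1\text{ divides }j_2\text{ in }\mathcal A.
\end{equation}
In cases (a) and (b), $(\deg\xi)j_2-j_1^2$ is nonnegative at real points. Its double pole along $x_a=0$ gives $\nu_a(\deg\xi-\nu_a)\ge0$. So all $\nu_a\ge0$, and $\nu$ is supported on at most two roots.

In case (c) with $\nu=0$, the form $b\cdot X$ must be invertible in $\mathcal A$. Then $b$ is a multiple of a root, and $\xi$ is special. If $\nu\ne0$, the terms of highest degree in $Y$ give
\[
 \sum\nu_aw_a^2=U\sum\nu_aw_a,
\]
with $U\in\mathcal A$ homogeneous of degree $-1$ in $X$. If $\nu_a\ne0$, comparison of poles shows that $U-w_a$ is regular along $x_a=0$. If $\nu_a=0$, then $U$ is regular there, because $\sum\nu_{a'}w_{a'}$ does not vanish identically on this hyperplane. Indeed, a plane contains at most three elements of $R_+$. So at most two of the restricted terms share a pole, and their numerators are linearly independent.

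It follows that $U-\sum_{\nu_a\ne0}w_a$ is a polynomial. It is zero by homogeneity. Replacing $Y$ by $Y+X$ adds $1$ to each $w_a$, and adds $2$ to $U$ because $\sum\nu_a=0$. Hence $\nu$ is supported on exactly two roots.

It remains to find $b$ when $\nu\ne0$. Moving $Y$ by a vector $Y'$ orthogonal to the support of $\nu$ fixes $j_1$ and adds $2b\cdot Y'$ to $j_2$. By the nonnegativity in (a), (b), or the vanishing of $j_2$ on $\{j_1=0\}$ in (c), we must have $b\cdot Y'=0$. So $b=\sum\nu_a\alpha_aa$ with $\alpha_a\in\Q$. With $\ell_a=w_a+\alpha_ax_a$,
\[
 j_1=\sum\nu_a\ell_a,\qquad j_2=\sum\nu_a\ell_a^2+\rho,\qquad\rho=\sum\nu_a(1-\alpha_a^2)x_a^2.
\]
In cases (a) and (c), \eqref{eq:formal} gives $\rho=0$. The same holds in (b) with two roots, since $(\ell_a-\ell_{a'})^2+2\rho$ is a square in $\Q(X)[Y]$ only if $\rho=0$. Then $\alpha_a=\pm1$ on the support of $\nu$, as required. In (b) with one root, $2\alpha_a$ is an integer and $4-(2\alpha_a)^2$ is a square. So $b\in\{0,\pm2a\}$, again as required.

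The $w_a$, $a\in R_+$, and the $X_i$ are linearly independent over $\Q$. Therefore $j_1\ne0$ for $\xi\ne0$. For the same reason, the polynomials $k_a$ and the polynomials $k$ in \eqref{eq:kl} with $\theta\ne1$ are pairwise distinct.

\emph{Step 2: specialization.} At an integer point $(X,Y)$, the hypotheses of (a), (b), (c) imply respectively that $J_2\xi=(J_1\xi)^2$, that $2J_2\xi-(J_1\xi)^2$ is a square, and that $J_1\xi$ divides $J_2\xi$. Also \eqref{eq:kl} follows in (c) once $\xi$ is special and $J_1\xi\ne0$. By Step 1, it suffices to find an integer point that preserves finitely many properties of polynomials over $\Q$, of the forms ``$f\ne0$'', ``$g\nmid f$'' and ``$f$ is not a square''.

Restrict to a line $W_0+LW_1$, where no top-degree part vanishes at the integer point $W_1$. As polynomials in $L$, all the restrictions have leading coefficients independent of $W_0$. Euclidean division of $f$ by $g$ leaves a remainder in $\Q[W_0,L]$. It is nonzero if $g\nmid f$, as one sees by setting $L=0$. If $f$ has odd degree or a nonsquare leading coefficient, no restriction is a square. Otherwise $f=h^2+r$ with $h,r\in\Q[W_0,L]$ and $\deg_Lr<\deg_Lh$. Again $r\ne0$ if $f$ is not a square.

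Choose an integer $W_0$ at which none of these remainders vanishes identically. All the properties then hold in $\Q[L]$. The first two kinds hold at every integer $L$ with $|L|$ large. By Hilbert's irreducibility theorem \cite[Chapter 3]{Se}, finitely many nonsquares in $\Q[L]$ simultaneously take nonsquare values at infinitely many integers. This gives the required point.
\end{proof}

\subsection{A norm adapted to the frequencies}
The integers $k_a$ depend on $\Xi$, so we need estimates that do not depend on their size. Let $s=122>\dim H$.

\begin{lemma}\label{lem:norm}
For each $J$ there is a norm $\norm\cdot_*$ on $H^1(\T)$, equivalent to the usual one, with the following properties. All constants in them are independent of $J$.
\begin{enumerate}
\item[(a)] $\norm f_\infty\le C\norm f_*$, $\norm{fg}_*\le C\norm f_*\norm g_*$, and $\norm{e_{J_1\xi}}_*\le(1+|\xi|)^s$.
\item[(b)] Conjugation and reflection are isometries. The norm of a Fourier multiplier is at most the supremum of its symbol.
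\item[(c)] If $\phi\in C^{2s}(\R^2)$ and $\norm f_*\le B$, then $\norm{\phi(f)}_*\le C(\phi,B)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\iota_1:\T\to H$ be dual to $J_1$, and choose $\Gamma\ge1$ with $|J_1\xi|\le\Gamma|\xi|$. Put
\begin{gather*}
 \norm U_{A_s}=\sum_\xi(1+|\xi|)^s|\widehat U(\xi)|,\qquad
 \norm g_\Gamma^2=\Gamma\norm g_2^2+\Gamma^{-1}\norm{\partial_xg}_2^2,\\
 \norm f_*=\inf\bigl\{\norm U_{A_s}+\norm g_\Gamma:\ f=U\circ\iota_1+g\bigr\}.
\end{gather*}
The space $A_s$ is an algebra, and
\[
 \norm g_\infty\le C\norm g_\Gamma,\qquad
 \norm{U\circ\iota_1}_\infty+\Gamma^{-1}\norm{\partial_x(U\circ\iota_1)}_\infty\le C\norm U_{A_s}.
\]
These bounds give the equivalence of norms and (a). On bounded sets they also give $\norm{\phi(U\circ\iota_1+g)-\phi(U\circ\iota_1)}_\Gamma\le C\norm g_\Gamma$. The chain rule and the embeddings $A_s\subset C^s(H)\subset A_0$ bound $\phi(U)$ in $A_s$. This proves (c). The operations in (b) act on the two summands separately, with the stated norms.
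\end{proof}

\subsection{The trapping argument}
Fix $q\ge300$ for which Lemma~\ref{lem:hess} holds, and let $\eta>0$. The functions $|V|^q$, $|V|^qV$ and $|V|^{q-2}V^2$ belong to $A_s$. Their spectra have degree $0$, $1$ and $2$, respectively. Choose a finite symmetric set $\Xi$, containing all $\xi_a$ and $\xi_a\pm\xi_{a'}$, outside which their Fourier series have $A_s$ norm at most $\eta$. Apply Lemma~\ref{lem:freq}. From now on constants may depend on $p,q,\lambda,\varepsilon$, but not on $\eta$ or $J$.

For $\zeta\in H$ set
\[
 f_\zeta=\sum_{a\in R}\widehat V(\xi_a)\chi_{\xi_a}(\zeta)e_{k_a},\qquad\mathcal M=\{f_\zeta:\zeta\in H\}.
\]
All $220$ coefficients have modulus $1/2$. We have $S(t)f_\zeta(x)=V(\zeta\,\iota(x,t))$, where the homomorphism $\iota$ is defined by $\chi_\xi(\iota(x,t))=e^{2\pi i(xJ_1\xi+tJ_2\xi/\tau)}$.

The differential of $v\mapsto|v|^qv$ is $g\mapsto(1+\frac q2)|v|^qg+\frac q2|v|^{q-2}v^2\bar g$. Insert the three Fourier series in $\mathcal R(f_\zeta)$ and in $D\mathcal R(f_\zeta)$. The time average retains exactly the resonances listed in Lemma~\ref{lem:freq}. Each $\xi$ acts through multiplication by $e_{J_1\xi}$, a Fourier projection and possibly a conjugation. So the terms with $\xi\notin\Xi$ contribute $O(\eta)$.

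Let $\mathcal H_\zeta$ be the operator $D\mathcal R(f_\zeta)-\Lambda$ with those terms deleted. Lemmas~\ref{lem:hess}(a), \ref{lem:freq}(a), \ref{lem:norm} and Taylor's formula give
\begin{equation}\label{eq:lin}
 \norm{\mathcal R(f_\zeta+g)-\Lambda(f_\zeta+g)-\mathcal H_\zeta g}_*\le C(\eta+\norm g_*^2),\qquad\norm g_*\le1.
\end{equation}
By Lemma~\ref{lem:freq}(b) and (c), $\mathcal H_\zeta$ is a direct sum of blocks of three kinds.
\begin{itemize}
\item On the modes in $K$ it is real-linear and symmetric. Up to a diagonal unitary map, its quadratic form is $ZQ$. It is thus nonnegative, with kernel $T_{f_\zeta}\mathcal M$.
\item On each of the disjoint pairs $\{k,l\}$ given by \eqref{eq:kl} with $\theta\ne1$, it is a Hermitian matrix. Its eigenvalues are $Z[(1+\frac q2)(1\pm|\E\chi_\xi|)-\Lambda_0]\ge Z$.
\item On every other mode it is the scalar $Z(1+\frac q2-\Lambda_0)\ge Z$.
\end{itemize}
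On the first block, a solution of $\dot g=-\mu\mathcal H_\zeta g$ satisfies $\frac d{dt}\Re\langle\mathcal H_\zeta g,g\rangle=-2\varepsilon\norm{\mathcal H_\zeta g}_2^2$. It therefore converges exponentially to an element of the kernel. On the other blocks the flow decays exponentially.

By \eqref{eq:kl}, the off-diagonal part on the pairs is a sum of at most $220^2$ operators. Each consists of a reflection, multiplication by $e_{k_a+k_{a'}}$ and a Fourier multiplier. Lemma~\ref{lem:norm} now shows that $\mathcal H_\zeta$ and $e^{-t\mu\mathcal H_\zeta}$, $t\ge0$, are uniformly bounded for $\norm\cdot_*$, and that
\begin{equation}\label{eq:semi}
 \operatorname{dist}_*\bigl(f_\zeta+e^{-t\mu\mathcal H_\zeta}g,\mathcal M\bigr)\le Ce^{-ct}\norm g_*+C\norm g_*^2.
\end{equation}

We return to \eqref{eq:nls}. Lemma~\ref{lem:norm}, homogeneity and Duhamel's formula show that a small datum $f$ gives a solution on $[0,\tau]$ with
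\begin{equation}\label{eq:step}
 u(t)=S(t)f+O(\norm f_*^{q+1}),\qquad u(\tau)=f-\tau\mu\mathcal R(f)+o(\norm f_*^{q+1}).
\end{equation}
Take $A_0>0$ small and define
\[
 h_n=\tau|A_n|^q,\qquad A_{n+1}=A_n(1-\mu\Lambda h_n),\qquad u(n\tau)=A_nb_n.
\]
Then $|A_n|$ decreases, $|A_n|^{-q}\sim q\varepsilon\Lambda n\tau$ and $\sum h_n=\infty$. If $A_0$ is small in terms of $\eta$, then $h_n\le\eta$, and \eqref{eq:lin} and \eqref{eq:step} give, for $g_n=b_n-f_\zeta$ with $\norm{g_n}_*\le1$,
\[
 g_{n+1}=g_n-h_n\mu\mathcal H_\zeta g_n+h_nO(\eta+\norm{g_n}_*^2).
\]

Suppose that $\norm{g_{n_0}}_*<\delta$ for some $\zeta$, and put $t_n=\sum_{n_0\le j<n}h_j$. Given $T$, for small $\delta$ and $\eta\le\delta^2$ the discrete Gronwall inequality yields
\[
 \bigl\|g_n-e^{-t_n\mu\mathcal H_\zeta}g_{n_0}\bigr\|_*\le C_T\delta^2\qquad\text{while }t_n\le T+1.
\]
At the first $n$ with $t_n\ge T$, \eqref{eq:semi} gives $\operatorname{dist}_*(b_n,\mathcal M)\le Ce^{-cT}\delta+C_T\delta^2$. Choose $T$ large, then $\delta$ small, then $\eta=\delta^2$, and finally $A_0$. The last distance is less than $\delta$, so the argument can be repeated indefinitely.

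Consequently every datum in the open set $\{\operatorname{dist}_*(u_0/A_0,\mathcal M)<\delta\}$ has a global solution. Since $S(t)\mathcal M=\mathcal M$, it satisfies
\[
 \operatorname{dist}_*\bigl(u(t)/A_n,\mathcal M\bigr)\le C\delta,\qquad n\tau\le t\le(n+1)\tau.
\]
This gives $\norm{u(t)}_{H^1}=O(t^{-1/q})$ and, for small $\delta$, the lower bound on the modes in $K$. It also gives
\[
 \limsup_{t\to\infty}\frac{m(t)}{\mad(t)}\le(\norm V_2+C\delta)\Lambda^{-1/q}.
\]
Because $|V|$ is not constant, H\"older's inequality gives $\Lambda>\norm V_2^q$. The right side is therefore less than $1$ for small $\delta$, and Theorem~\ref{thm:many} is proved.

\end{document}
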